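# Hard-to-Design Delegates: A Short Proof from Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A person working with an AI agent often decides whether to hand off a task knowing only which *category* the task belongs to. Greenwood, Levy, Barocas, Heidari and Kleinberg modeled this situation and proved that designing the best agent for such a person is NP-hard. Their proof recasts the design problem in terms of variances, and then reduces from cliques in regular graphs by way of a signed densest subgraph problem. In this paper, we prove the same theorem with one short reduction from vertex cover, working directly from the definition of the team's loss. The categories that the human keeps for herself always form a vertex cover, and outside any vertex cover the machine can be made perfect. The reduction also shows that the problem is hard to approximate. Finally, we give a second short reduction for the special case where all states are equally likely, and find that this case is hard even when every correct action is 0 or 1.

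## 1 Introduction

People who have access to an AI agent do not use it for everything. A traveler may let an agent book her vacations while she continues to book her own business trips. The agent's designer should then care only about its performance on the tasks it will be given. But the tasks it will be given depend, in turn, on how it was designed.

Greenwood et al. [2025] capture this circularity with a model in which the human and the machine each see some of the features of a task. Their central negative result is that the best machine cannot be found efficiently unless P = NP. The model takes a few lines to state, while the proof passes through two characterization results and two reductions. This invites a question: *Is there a direct reason why good delegates are hard to design?*

For intuition, suppose that business trips and vacations sometimes look identical to the booking agent but call for very different actions. Whatever the agent does in those cases, the traveler will stop trusting it with at least one of the two kinds of trip. With many kinds of task, these conflicts form a graph, and the designer must give up an endpoint of every edge. Giving up as little as possible is the minimum vertex cover problem. We show that this intuition is already almost a complete proof.

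### 1.1 Overview of results

We make three contributions.

- We give a *short proof* of the hardness theorem of Greenwood et al. (Theorem 1). The only outside fact it uses is that minimum vertex cover is NP-hard [Karp 1972].
- We observe that the same proof rules out *approximation* within a factor of 1.36 (Corollary 2).
- The original proof produces settings in which all states have equal probability. We recover this *uniform case* with a separate direct reduction, and strengthen it to actions in $\{0,1\}$ (Theorem 3).

Section 2 recalls the model and Section 3 presents these results. In Section 4 we compare our argument with the original, and note that working directly with the team loss also shortens the original algorithm for separable settings.

### 1.2 Related work

The model and Theorem 1 are due to Greenwood et al. [2025], and theirs is the only earlier proof we know of. We keep their device of representing vertices by human categories and edges by machine categories, but use none of their results. Hardness is also known for related problems, including regression when some examples may be sent to a human [De et al. 2019] and minimizing sums of truncated convex functions [Liu and Jiang 2016]. In those problems the cost of giving up on a term is a free part of the input. In delegation it is determined by the same numbers that the machine is trying to fit.

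Our techniques are closest to work on clustering with outliers. Shenmaier [2021] reduces independent set to the geometric median with outliers by giving the two endpoints of an edge conflicting values in that edge's coordinate. Our main reduction uses conflicts of this kind, together with a two-cell gadget that fixes the human's error. Reading a vertex cover off the unsatisfied vertices is a standard step; see Teh and Goldberg [2026] for a recent example.

Our proof for the uniform case adapts the clique reduction of Kushagra et al. [2017] for 1-means with an outlier penalty, in which the penalty barely exceeds the cost of enlarging a clique. It represents vertices by incidence vectors of equal length, as in work on subsets of a prescribed size [Kel'manov and Pyatkin 2011; Shenmaier 2021]. What we add is that the right number of all-zero columns makes the human's own error equal to the required penalty.

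## 2 Model

We use the model of Greenwood et al. There are $n=2^d$ *states* $\mathbf{x}\in\{0,1\}^d$. State $\mathbf{x}$ has probability $P(\mathbf{x})\ge 0$ and correct action $f^*(\mathbf{x})\in\mathbb{R}$, and taking action $a$ there incurs loss $(a-f^*(\mathbf{x}))^2$. The human sees the features in a set $I_H\subseteq[d]$, and the machine sees those in $I_M\subseteq[d]$. Together, $I_H,I_M,P,f^*$ form a *delegation setting*.

States that agree on $I_H$ form a *human category* $C$, and states that agree on $I_M$ form a *machine category* $K$. A *delegate* is a vector $\mathbf{y}$ specifying a real action $y_K$ for each machine category. In each of her categories, the human either acts herself or hands off to the delegate. She hands off exactly when doing so strictly lowers the expected loss.

When $I_H$ and $I_M$ partition the features, the states form a grid whose rows are the human categories and whose columns are the machine categories. Every grid whose side lengths are powers of two arises in this way: the human sees the bits of the row index, and the machine sees the bits of the column index.

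### 2.1 An illustrative example

The grid below encodes the path $1 - 2 - 3$. The ten filled cells are equally likely and show their correct actions. All other cells, including an omitted fourth row, have probability zero.

| | $\{1,2\}$ | $\{2,3\}$ | $1^-$ | $1^+$ | $2^-$ | $2^+$ | $3^-$ | $3^+$ |
|---|---|---|---|---|---|---|---|---|
| Row 1 | 3 | | 2 | 4 | | | | |
| Row 2 | 6 | 6 | | | 5 | 7 | | |
| Row 3 | | 9 | | | | | 8 | 10 |

Acting alone, the human plays the row averages 3, 6 and 9, for a total squared error of 2 in each row. No delegate can beat her in both rows 1 and 2, because its action in the first column misses either 3 or 6 by at least $3/2$. Rows 2 and 3 conflict in the same way. The best delegate is exact in rows 1 and 3 and leaves row 2, the minimum vertex cover, to the human.

### 2.2 Team loss minimization

The human's best action in category $C$ is $\mathbb{E}[f^*\mid C]$, and its expected loss is $\operatorname{Var}(f^*\mid C)$. Writing $K(\mathbf{x})$ for the machine category of $\mathbf{x}$, the *team loss* is

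$$
\ell(\mathbf{y})=\sum_{C:\,P(C)>0}P(C)\,\min\Big\{\operatorname{Var}(f^*\mid C),\ \mathbb{E}\big[(y_{K(\mathbf{x})}-f^*(\mathbf{x}))^2\mid C\big]\Big\}.
$$

An *optimal delegate* is a minimizer of $\ell$. An algorithm receives the tables of $P$ and $f^*$, and its inputs and outputs are rationals written in binary. Every number in our hard instances has $O(\log n)$ bits.

We will use grids in which $P$ is uniform on a set of $T$ *live* cells. Let $v_{ij}$ be the correct action in cell $(i,j)$, and let $\bar v_i$ be its average over the live cells of row $i$. The total squared errors of the human and the machine in row $i$ are

$$
H_i=\sum_{j:\,(i,j)\text{ live}}(\bar v_i-v_{ij})^2,
\qquad
M_i(\mathbf{y})=\sum_{j:\,(i,j)\text{ live}}(y_j-v_{ij})^2,
$$

where empty sums are zero. The definition of the team loss then reads

$$
\operatorname{cost}(\mathbf{y}):=T\cdot\ell(\mathbf{y})=\sum_i\min\{H_i,\,M_i(\mathbf{y})\}. \tag{1}
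$$

## 3 Intractability

### 3.1 General settings

A *vertex cover* of a graph is a set of vertices containing an endpoint of every edge. Finding one of minimum size is NP-hard [Karp 1972]. We now carry out the example above for an arbitrary graph.

**Theorem 1** (Greenwood et al. [2025]). *If some algorithm finds an optimal delegate for every delegation setting in time polynomial in $n$, then $\mathrm{P}=\mathrm{NP}$.*

*Proof.* Let $G$ be a graph on the vertices $1,\dots,N$, and let $\tau$ be the size of its minimum vertex cover. Create a row for each vertex, a column for each edge, and two more columns $i^-,i^+$ for each vertex $i$. The live cells of row $i$ and their correct actions are

$$
v_{i,e}=3i\ \text{ for each edge } e\ni i,\qquad v_{i,i^-}=3i-1,\qquad v_{i,i^+}=3i+1.
$$

Pad both side lengths to the next power of two with cells of probability zero. This gives a delegation setting with $n=O(N^3)$. Row $i$ has average $3i$, so $H_i=2$ for every vertex $i$.

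*Every delegate gives a cover.* For any $\mathbf{y}$, let $S(\mathbf{y})=\{i: M_i(\mathbf{y})\ge 2\}$ be the set of vertices where the human acts herself. By (1), $\operatorname{cost}(\mathbf{y})\ge 2|S(\mathbf{y})|$. For each edge $e=\{i,k\}$, the action $y_e$ is at distance at least $3/2$ from one of $3i$ and $3k$. Since $(3/2)^2>2$, that endpoint lies in $S(\mathbf{y})$. So $S(\mathbf{y})$ is a vertex cover.

*Every cover gives a delegate.* If $S$ is a vertex cover, then each column has at most one live cell outside the rows of $S$. Let the delegate play that cell's correct action, or 0 if there is no such cell. This delegate has no error in the rows outside $S$, so by (1) its cost is at most $2|S|$.

An optimal delegate $\mathbf{y}$ therefore satisfies $2|S(\mathbf{y})|\le\operatorname{cost}(\mathbf{y})\le 2\tau$. Hence $S(\mathbf{y})$, which can be computed from $\mathbf{y}$ in polynomial time, is a minimum vertex cover. ∎

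The first step of the proof applies to every delegate, so it also limits approximation.

**Corollary 2.** *Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always finds a delegate whose team loss is at most $1.36$ times the optimum.*

*Proof.* In the setting above, a delegate $\mathbf{y}$ within a factor $\alpha$ of the optimum has $2|S(\mathbf{y})|\le\operatorname{cost}(\mathbf{y})\le 2\alpha\tau$. Dinur and Safra [2005] prove that approximating minimum vertex cover within any constant factor below $10\sqrt5-21=1.3606\ldots$ is NP-hard. ∎

### 3.2 Uniform settings

The proof of Theorem 1 uses states of probability zero, which the model allows (see Appendices C–E of Greenwood et al.). The original reduction uses the uniform distribution, although the theorem does not require it. This special case also has a direct proof.

**Theorem 3.** *Finding an optimal delegate is NP-hard even when $I_H$ and $I_M$ partition the features, every state has probability $1/n$, and $f^*$ takes only the values 0 and 1.*

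*Proof sketch.* Take the vertex-edge incidence matrix of a graph, and add columns until all rows have the same number of ones. Then add enough zero columns that the human's error in a row exceeds, by a tiny $\varepsilon$, the machine's cost of adding that row to a clique it already serves. Each further vertex of a clique now saves $\varepsilon$, while one non-adjacent pair outweighs all these savings. The optimal loss therefore reveals the size of the largest clique. The complete proof is in Appendix A.1. ∎

## 4 Discussion

### 4.1 Relationship to the original proof

Greenwood et al. first show that optimal delegates correspond to optimal sets of retained categories, and then express the loss of such a set through conditional variances. For hardness, they start from the clique problem in regular graphs and reduce it to a densest subgraph problem with normalized signed weights. They encode that problem in a matrix of square roots with mirrored columns, and expand the variances to recover the density.

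The proof of Theorem 1 needs none of these steps. In its instances, two categories either cannot both be delegated or do not interact at all. The machine never benefits from compromising between categories, so we never have to compute the best compromise. The proof of Theorem 3 does compute it, by completing one square. It too is a single reduction from arbitrary graphs, with no intermediate problem.

### 4.2 Extensions

*Stronger inapproximability.* Any hardness factor for vertex cover carries over to Corollary 2. A recent preprint [OpenAI 2026] announces hardness for every constant factor below 2. We have not checked that result and do not rely on it.

*Separable settings.* Greenwood et al. call a setting *separable* if $f^*=u_i+w_j$ on $C_i\cap K_j$ and $P(C_i\cap K_j)=p_iq_j$, for all human and machine categories $C_i,K_j$ that intersect. They give an efficient algorithm when the $p_i$ have a polynomially bounded common denominator. Optimizing over actions, rather than over sets of categories, shortens their argument and removes this condition. We prove the following in Appendix A.2.

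**Proposition 4.** *In a separable setting, an optimal delegate can be found in time polynomial in the length of the input.*

### 4.3 Further directions

We have not determined the best approximation factor achievable in general settings. Vertex cover has a simple 2-approximation, and it would be interesting to know whether delegate design has one too.

## A Deferred proofs

### A.1 Proof of Theorem 3

Recall that Theorem 3 asserts hardness for 0/1 grids in which every cell is live.

*Proof.* We reduce from computing the size $\omega$ of the largest clique in a graph $G$, which is NP-hard [Karp 1972]. By adding isolated vertices, we may assume that the number of vertices $N\ge2$ is a power of two.

Let $r=N^2-1$, and build a 0/1 grid with a row for each vertex and $N^4$ columns. Each edge gets a column with ones at its two endpoints. Each vertex $i$ gets $r-\deg(i)$ further columns in which only row $i$ has a one. This uses at most $Nr<N^4$ columns, and the remaining columns are zero. All $n=N^5$ cells are live.

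Let $\mathbf{v}_i$ denote row $i$. Then $\|\mathbf{v}_i\|^2=r$, and two distinct rows have inner product 1 if their vertices are adjacent and 0 otherwise. The machine's error is $M_i(\mathbf{y})=\|\mathbf{y}-\mathbf{v}_i\|^2$. The human's error in every row is

$$
H=r-\frac{r^2}{N^4}=r-1+\varepsilon,
\qquad\text{where}\quad
0<\varepsilon:=\frac{2}{N^2}-\frac1{N^4}<\frac2{N^2}.
$$

By (1), the amount that a delegate saves over the human acting alone is

$$
NH-\operatorname{cost}(\mathbf{y})=\max_{R\subseteq[N]}\ \sum_{i\in R}\big(H-\|\mathbf{y}-\mathbf{v}_i\|^2\big). \tag{2}
$$

Fix a set $R$ of $k\ge1$ vertices containing $b$ non-adjacent unordered pairs. The sum $\mathbf{s}=\sum_{i\in R}\mathbf{v}_i$ satisfies $\|\mathbf{s}\|^2=kr+k(k-1)-2b$. Completing the square,

$$
\begin{aligned}
\sum_{i\in R}\big(H-\|\mathbf{y}-\mathbf{v}_i\|^2\big)
&=k(H-r)+\frac{\|\mathbf{s}\|^2}{k}-k\Big\|\mathbf{y}-\frac{\mathbf{s}}{k}\Big\|^2\\
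&=r-1+\Big(\varepsilon k-\frac{2b}{k}\Big)-k\Big\|\mathbf{y}-\frac{\mathbf{s}}{k}\Big\|^2 .
\end{aligned}
$$

The best choice of $\mathbf{y}$ makes the last term vanish. If $R$ is a clique, the term in parentheses is $\varepsilon k>0$. Otherwise it is negative, because $\varepsilon k<2/N\le 2b/k$. The empty set saves nothing. Maximizing (2) over $\mathbf{y}$ therefore gives

$$
NH-\min_{\mathbf{y}}\operatorname{cost}(\mathbf{y})=r-1+\varepsilon\omega .
$$

Given an optimal delegate, we evaluate its cost by (1) and solve for $\omega$ in polynomial time. ∎

### A.2 Proof of Proposition 4

Recall that Proposition 4 asserts an efficient algorithm for all separable settings. The final step below, scanning intervals in sorted order, also appears in Greenwood et al. [2025].

*Proof.* Group the categories into blocks by the values of the shared features $I_H\cap I_M$. The team loss is a sum over blocks, and different blocks involve different coordinates of $\mathbf{y}$. We may thus solve each block of positive probability separately, ignoring human categories of probability zero.

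Within a block, every $C_i$ meets every $K_j$. Let $v_{ij}$ be the value of $f^*$ on their intersection. By separability we may take $u_i=v_{i1}$, $w_j=v_{1j}-v_{11}$, $p_i=P(C_i)$, and $q_j=P(K_j\mid C_i)$, which does not depend on $i$.

The human's loss in every $C_i$ is $\sigma^2$, the variance of $w$ under $q$. For a delegate $\mathbf{y}$, put $t=\sum_jq_j(y_j-w_j)$. By Jensen's inequality, its loss in $C_i$ satisfies

$$
\sum_jq_j(y_j-w_j-u_i)^2\ \ge\ (t-u_i)^2,
$$

with equality for all $i$ when $y_j=w_j+t$ for all $j$. It is therefore enough to minimize

$$
F(t)=\sum_ip_i\min\{\sigma^2,(t-u_i)^2\}.
$$

Sort the $u_i$. For any $t$, the set $R=\{i:(t-u_i)^2<\sigma^2\}$ is an interval of indices. If it is empty, then $F(t)$ is the largest value of $F$. Otherwise, let $t_R$ be the $p$-weighted mean of the $u_i$ over $R$. Since the mean minimizes squared error,

$$
F(t_R)\le\sum_{i\notin R}p_i\sigma^2+\sum_{i\in R}p_i(t_R-u_i)^2\le F(t).
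$$

So $F$ is minimized at $t_R$ for one of the $O(n^2)$ nonempty intervals $R$. We try them all and return $y_j=w_j+t_R$ for the best one. ∎
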